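\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\nm}[1]{\|#1\|_\infty}

\begin{document}

\title{A high dimensional martingale Central Limit Theorem without a semidefinite bound on the quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The martingale CLT of Belloni and Oliveira assumes that the quadratic variation is close to a deterministic matrix both entrywise and, from above, in the semidefinite order. We remove the second assumption and determine what this costs. For twice differentiable test functions in dimension $d$, the entrywise error must be multiplied by $\sqrt d$, up to logarithms. We prove a bound with this factor for all martingales, and a matching lower bound with arbitrarily small increments. A factor $d^{2/3}$ suffices if the third moment term is to remain dimension-free. The loss is still polynomial when $c\log d/\log\log d$ derivatives are controlled, whereas with $C\log d$ derivatives only logarithms remain. This yields a Gaussian approximation for the maximum of a martingale under entrywise control alone, for an arbitrary covariance matrix.
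\end{abstract}

\section{Introduction}

Inference on many parameters from dependent data often reduces to a Gaussian approximation for a martingale $M_n\in\R^d$ with large $d$. Such approximations require the predictable quadratic variation $V_n$ to be close to a deterministic matrix $V$. In high dimensions it is easiest to verify closeness entrywise, since a union bound over the entries costs only a logarithm of $d$.

Belloni and Oliveira \cite[Theorem 2.1]{BO} proved a bound of this kind. For the entrywise norm, and in the notation of Section \ref{sec:not}, it reads
\begin{equation}\label{eq:BO}
|\E\varphi(M_n)-\E\varphi(N(0,V))|\le c_0\alpha+2c_2\big(\E\nm{V_n-V}+\nm{V_\delta}\big)+c_3\Gamma .
\end{equation}
Here $c_j$ bounds the $j$th derivative of $\varphi$ and $\Gamma$ is a sum of third moments. The theorem assumes that there is a \emph{deterministic} matrix $V_\delta\succeq0$ with
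\begin{equation}\label{eq:loewner}
\P(V_n\preceq V+V_\delta)\ge1-\alpha .
\end{equation}
Remark 1 of \cite{BO} suggests that \eqref{eq:loewner} might be avoidable and leaves the entrywise case open. We remove this hypothesis, first for general smooth functions and then for the maximum. The dependence on $d$ is polynomial in the first case and logarithmic in the second.

\subsection{Smooth functions}

One would hope that \eqref{eq:BO} remains true, perhaps up to logarithms, when $\alpha$ and $V_\delta$ are simply deleted. We disprove this and find the correct order of the constant in front of $c_2\E\nm{V_n-V}$. It is $\sqrt d$ up to logarithms (Theorems \ref{thm:sqrt} and \ref{thm:lower}). The upper bound comes from a coupling in the $\ell_\infty$ norm, and its moment term also carries the factor $\sqrt d$. Theorem \ref{thm:lind} keeps the term $c_3\Gamma$ free of the dimension, has the constant $11d^{2/3}$, and contains \eqref{eq:BO}.

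Much of the work after \cite{BO} starts from a quadratic variation that is known in advance \cite{KS,WLKR}. Cattaneo, Masini and Underwood \cite{CMU} and Fang, Koike and Su \cite{FKS} allow a general random $V_n$, but they measure $V_n-V$ in the operator norm. That norm can be $d$ times the entrywise norm. The same factor $d$ results from \eqref{eq:BO} when $V_\delta$ is a multiple of the identity. We know of no earlier result showing that a polynomial loss is unavoidable.

\subsection{The maximum}

The smooth maximum used in \cite{CCK,BO} has well behaved derivatives of all orders. Theorem \ref{thm:analytic} shows that control of $O(\log d)$ derivatives removes the polynomial loss, and Theorem \ref{thm:lower} shows that this number is optimal up to a factor $\log\log d$. Corollary \ref{cor:max} gives the resulting version of \cite[Theorem 3.1]{BO}.

The closest work here is that of Su and Sun \cite{SS}. They obtain nearly optimal bounds over rectangles in terms of the entrywise error, when $V$ has unit diagonal and $\max_j\sum_k|V_{jk}|^s$ is bounded for some $s>0$. They handle an indefinite remaining covariance by a finite sum of derivatives of the test function, and the proof of Theorem \ref{thm:analytic} uses the same device. In their setting their powers of $\log d$ are smaller than ours. Our result places no condition on $V$.

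\subsection{Organization}

Section \ref{sec:clt} states the upper and lower bounds for smooth functions, and Section \ref{sec:max} treats the maximum. Appendix \ref{app:lind} contains the Lindeberg arguments, Appendix \ref{app:coup} the coupling, and Appendix \ref{app:low} the lower bound.

\subsection{Notation}\label{sec:not}

Throughout, $(M_t,\F_t)_{t=0}^n$ is a square integrable martingale in $\R^d$ with $M_0=0$ and increments $\xi_t$. We write $\E_t=\E[\,\cdot\mid\F_t]$, $\Sigma_t=\E_{t-1}\xi_t\xi_t'$ and $V_t=\sum_{s\le t}\Sigma_s$. Let $\eta_t=\Sigma_t^{1/2}N_t$, where the $N_t$ are standard Gaussian vectors independent of $\F_n$. The matrix $V\succeq0$ is deterministic and otherwise arbitrary, and $H\sim N(0,V)$.

The norms $\|\cdot\|_p$ of vectors, matrices and tensors are entrywise. We set $L=\log(ed)$ and
\[
\Delta=\E\nm{V_n-V},\qquad \Gamma=\sum_{t=1}^n\E\big[\nm{\xi_t}^3+\nm{\eta_t}^3\big].
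\]
For $\varphi:\R^d\to\R$, let $\err(\varphi)=|\E\varphi(M_n)-\E\varphi(H)|$ and
\[
c_0=\sup_{x,y}|\varphi(x)-\varphi(y)|,\qquad c_j=\sup_x\|\nabla^j\varphi(x)\|_1\quad(j\ge2).
\]
We always assume $c_2<\infty$. In \cite{BO} these constants are defined by directional derivatives. However, $c_2$ enters the proof there as a dual norm of the Hessian, and the $\ell_1$ norms above are the ones used for the maximum. The letters $c,C$ denote positive universal constants.

\section{CLT for multivariate martingales under entrywise control}\label{sec:clt}

Our first result has the same form as \eqref{eq:BO}. For a symmetric matrix $B$ define
\[
\rho(B)=\min\{\nm S: S\text{ symmetric},\ S\succeq B\}\le\nm B .
\]

\begin{theorem}[Lindeberg bound]\label{thm:lind}
For every $\varphi\in C^3$ and $r\in[0,\infty]$, with $\rho=\rho(V_n-V)$,
\[
\err(\varphi)\le c_0\P(\rho>r)+\tfrac12c_2\Delta+10d^{2/3}c_2\E[\rho\wedge r]+\tfrac16c_3\Gamma .
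\]
The first term is absent when $r=\infty$. In particular,
\[
\err(\varphi)\le 11d^{2/3}c_2\Delta+\tfrac16c_3\Gamma .
\]
\end{theorem}

To recover \eqref{eq:BO}, take $r=0$ and $V+V_\delta$ in place of $V$. Returning from $V+V_\delta$ to $V$ costs $\frac12c_2\nm{V_\delta}$ by Gaussian interpolation.

The next theorem lowers the exponent to $1/2$ and needs only two derivatives. It uses the factorization norm
\[
\gamma(B)=\min\{\nm S: -S\preceq B\preceq S\}.
\]
The choice $S=(B^2)^{1/2}$ has $S_{jj}^2\le(B^2)_{jj}$, so
\begin{equation}\label{eq:gamma}
\gamma(B)\le\min\{\|B\|_{\rm op},\ \sqrt d\,\nm B\}.
\end{equation}
If $B\preceq V_\delta$ with $V_\delta\succeq0$, the choice $S=2V_\delta-B$ gives $\gamma(B)\le2\nm{V_\delta}+\nm B$. Using $\gamma(V_n-V)$ therefore amounts to allowing a \emph{random} $V_\delta$ in \eqref{eq:loewner}.

\begin{theorem}[Square root bound and coupling]\label{thm:sqrt}
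Let $2\le p\le4$, $\Lambda_p=(\sum_t\E\nm{\xi_t}^p)^{2/p}$ and
\[
\mathcal E=L^6\,\E\gamma(V_n-V)+L^8\sqrt d\,\Lambda_p\ \le\ \sqrt d\,(L^6\Delta+L^8\Lambda_p).
\]
Then $\err(\varphi)\le Cc_2\mathcal E$ for every $\varphi\in C^2$. Moreover, $M_n$ and $H$ can be coupled so that $\E\nm{M_n-H}^2\le C\mathcal E$.

For a continuous martingale on $[0,n]$, with $V_n=\langle M\rangle_n$, both statements hold without the term in $\Lambda_p$.
\end{theorem}

For example, suppose that $\nm{\xi_t}$ and $\Delta$ are $O(n^{-1/2})$. With $p=4$, the error is at most $c_2\sqrt{d/n}$ up to logarithms.

\subsection{A matching lower bound}

The factor $\sqrt d$ is already needed for continuous martingales. It reflects the freedom of the martingale to choose its next direction after seeing the past.

\begin{theorem}\label{thm:lower}
Let $d$ exceed a universal constant and let $J$ be an integer with $3\le J\le L$. There are a compactly supported $\varphi\in C^J$ with
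\[
c_j\le j!\,(CJ^2L^3)^{j-1}\qquad(2\le j\le J),
\]
a multiple $V$ of the identity, and martingales with arbitrarily small $\Gamma$, such that
\[
\nm{V_n-V}\le1\ \text{ a.s.}\qquad\text{and}\qquad\err(\varphi)\ge c\sqrt d/L^3 .
\]
The same holds for a continuous martingale.
\end{theorem}

Taking $J=3$ and combining with Theorem \ref{thm:sqrt} gives the following.

\begin{corollary}\label{cor:sharp}
Let $\kappa_d$ be the smallest constant such that $\err(\varphi)\le\kappa_dc_2\Delta$ for all continuous martingales in $\R^d$, all $V$ and all $\varphi\in C^2$. For large $d$,
\[
c\sqrt d\,L^{-6}\le\kappa_d\le C\sqrt d\,L^6 .
\]
In discrete time, any inequality $\err(\varphi)\le\kappa c_2\Delta+\kappa'c_3\Gamma$ requires $\kappa\ge c\sqrt d\,L^{-6}$, however large $\kappa'$ is.
\end{corollary}

\section{A Central Limit Theorem for the maximum}\label{sec:max}

The polynomial loss disappears when logarithmically many derivatives are controlled.

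\begin{theorem}\label{thm:analytic}
Let $K=\lceil2L\rceil$ and $a,h>0$. If $\varphi\in C^{2K+1}$ and $c_j\le a\,j!\,h^{-j}$ for $2\le j\le2K+1$, then
\[
\err(\varphi)\le(c_0+a)\,\P\Big(\nm{V_n-V}>\frac{h^2}{16K}\Big)+Ca\Big(\frac{\Delta}{h^2}+\frac{\Gamma}{h^3}\Big).
\]
\end{theorem}

This fails if the derivative bounds are imposed only up to order $J=\lfloor cL/\log L\rfloor$, with $c$ small. Indeed, the function in Theorem \ref{thm:lower} satisfies those bounds with $h^2=16K$ and $a=(CL^6)^J\le d^{1/4}$. The right side would then be $O(d^{1/4})$, while the left side is at least $c\sqrt d/L^3$.

Write $A^\epsilon$ for the closed $\epsilon$-neighborhood of $A\subset\R$.

\begin{corollary}\label{cor:max}
Let $Z=\max_jM_{n,j}$ and $\widetilde Z=\max_jH_j$. For every $\bar\delta>0$ and every Borel set $A\subset\R$,
\[
\P(Z\in A)\le\P(\widetilde Z\in A^{6\bar\delta})+2\,\P\Big(\nm{V_n-V}>\frac{c\bar\delta^2}{L^3}\Big)+\frac{CL}{\bar\delta^2}\Delta+\frac{CL^2}{\bar\delta^3}\Gamma .
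\]
\end{corollary}

The last two terms have the same order as in \cite[Theorem 3.1]{BO}. The matrix $V_\delta$ is gone, and $\alpha$ is replaced by an entrywise tail probability. Some variances may vanish, as they do in the context tree application of \cite{BO}.

\begin{remark}
Besides the logarithms in Corollary \ref{cor:sharp}, two questions remain open. With the dimension-free term $c_3\Gamma$ of Theorem \ref{thm:lind}, we only locate the best exponent of $d$ in $[1/2,2/3]$. We also do not know whether $L^3$ can be replaced by $L$ in Corollary \ref{cor:max}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{BO} A. Belloni and R. I. Oliveira. A high dimensional Central Limit Theorem for martingales, with applications to context tree models. arXiv:1809.02741.
\bibitem{BKLLS} S. Bubeck, B. Klartag, Y. T. Lee, Y. Li and M. Sellke. Chasing nested convex bodies nearly optimally. \emph{Proc. SODA}, 2020.
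\bibitem{CK} E. Carlen and P. Kr\'ee. $L^p$ estimates on iterated stochastic integrals. \emph{Ann. Probab.} 19, 1991.
\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood. Yurinskii's coupling for martingales. arXiv:2210.00362.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2013.
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.
\bibitem{FKS} X. Fang, Y. Koike and Z.-Y. Su. Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557.
\bibitem{HB} C. C. Heyde and B. M. Brown. On the departure from normality of a certain class of martingales. \emph{Ann. Math. Statist.} 41, 1970.
\bibitem{KS} D. Kojevnikov and K. Song. A Berry--Esseen bound for vector-valued martingales. arXiv:2011.00374.
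\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.
\bibitem{SS} Z.-Y. Su and X. Sun. Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.
\bibitem{WLKR} W. Wu, D. Le, A. K. Kuchibhotla and A. Rinaldo. Berry--Esseen bounds for multivariate martingale difference sequences in the Kolmogorov distance. arXiv:2605.03100.
\end{thebibliography}

\appendix

\section{Proofs of the Lindeberg theorems}\label{app:lind}

The argument in \cite{BO} completes $M_t$ by a Gaussian vector of covariance $V+V_\delta-V_t$. We replace $V_\delta$ by a predictable matrix that is updated when necessary. Put $B_t=V_t-V$ and $\rho_t=\rho(B_t)$. The sequence $\rho_t$ is predictable and nondecreasing, and $\rho_0=0$.

\subsection{A predictable majorant}

The following is a problem of chasing nested convex sets, as in \cite{BKLLS}. We count the moves as in the perceptron convergence theorem.

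\begin{lemma}\label{lem:track}
For each $\lambda\ge1$ there are predictable symmetric matrices $S_t\succeq B_t$ with $S_0=0$,
\[
\nm{S_t}\le4\lambda\rho_t\quad\text{and}\quad\sum_{s\le t}\nm{S_s-S_{s-1}}\le8(\lambda+d^2/\lambda^2)\rho_t .
\]
\end{lemma}

\begin{proof}
Set $S_t=0$ while $\rho_t=0$. Divide the other times into phases on which $\delta/2<\rho_t\le\delta$, with $\delta\in2^{\mathbb Z}$. Within a phase, the compact convex sets $\mathcal K_t=\{S\succeq B_t:\nm S\le\delta\}$ are nonempty and decreasing.

Start each phase with $X=0$. At time $t$, if $B_t\not\preceq X+\lambda\delta I$, replace $X$ by its Frobenius projection onto $\mathcal K_t$. In either case, then set $S_t=X+\lambda\delta I$. Thus $S_t\succeq B_t$ and $\nm{S_t}\le2\lambda\delta\le4\lambda\rho_t$.

Let $S^*$ belong to the last set $\mathcal K_t$ of the phase. A replacement moves $X$ by more than $\lambda\delta$ in operator norm. Being a projection, it lowers $\|X-S^*\|_2^2$ by at least $\lambda^2\delta^2$. This quantity starts at no more than $d^2\delta^2$, so there are at most $d^2/\lambda^2$ replacements. Each changes $X$ by at most $2\delta$ entrywise. Passing from the previous phase to $\lambda\delta I$ costs at most $2\lambda\delta$. Finally, the values of $\delta$ used up to time $t$ sum to at most $4\rho_t$.
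\end{proof}

\subsection{Proofs of Theorems \ref{thm:lind} and \ref{thm:analytic}}

Write $P_Af(x)=\E f(x+N(0,A))$ and $\cL_S=\frac12\sum_{j,k}S_{jk}\partial_j\partial_k$. For an integer $K\ge1$ and $S\succeq B$, set
\[
T_S=\sum_{i=0}^{K-1}\frac{(-\cL_S)^i}{i!},\qquad u(x,B,S)=P_{S-B}T_S\varphi(x).
\]
Along a segment of positive semidefinite matrices, the derivative of $P_Af$ is $P_A\cL_{\dot A}f$. The operators $\cL_S$ commute, so the derivative of $u$ in the direction $\dot S$ telescopes to $P_{S-B}\cL_{\dot S}(-\cL_S)^{K-1}\varphi/(K-1)!$. Hence, for $S,\bar S\succeq B$,
\begin{equation}\label{eq:move}
|u(x,B,\bar S)-u(x,B,S)|\le\frac{c_{2K}(\nm S\vee\nm{\bar S})^{K-1}}{2^K(K-1)!}\,\nm{\bar S-S}.
\end{equation}

Let $U_t=u(M_t,B_t,S_t)$, so that $U_0=\E\varphi(H)$. The function $f=u(\cdot,B_t,S_t)$ is $\F_{t-1}$-measurable, and $\E_{t-1}f(M_{t-1}+\eta_t)=u(M_{t-1},B_{t-1},S_t)$. The first two conditional moments of $\xi_t$ and $\eta_t$ agree, so Taylor's formula gives
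\begin{equation}\label{eq:swap}
|\E_{t-1}U_t-u(M_{t-1},B_{t-1},S_t)|\le\frac16\sum_{i=0}^{K-1}\frac{c_{2i+3}\nm{S_t}^i}{2^ii!}\,\E_{t-1}\big[\nm{\xi_t}^3+\nm{\eta_t}^3\big].
\end{equation}
Since $S_t,S_{t-1}\succeq B_{t-1}$, inequality \eqref{eq:move} compares $u(M_{t-1},B_{t-1},S_t)$ with $U_{t-1}$. Let $\tau=\max\{t\le n:\rho_t\le r\}$. As $\{\tau\ge t\}\in\F_{t-1}$, we may sum these two estimates over $t\le\tau$ to bound $|\E U_\tau-U_0|$.

\begin{proof}[Proof of Theorem \ref{thm:lind}]
Take $K=1$ and $\lambda=d^{2/3}$. Since $\rho_\tau\le\rho\wedge r$, Lemma \ref{lem:track} gives
\[
|\E U_\tau-U_0|\le8d^{2/3}c_2\E[\rho\wedge r]+\tfrac16c_3\Gamma .
\]
If $\rho>r$, then $|U_\tau-\varphi(M_n)|\le c_0$. Otherwise $\tau=n$. In that case we use $\varphi(M_n)=u(M_n,B_n,B_n)$ and \eqref{eq:move} to get $|U_n-\varphi(M_n)|\le\frac12c_2(4d^{2/3}\rho+\nm{B_n})$. Adding the bounds proves the theorem.
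\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Take $K=\lceil2L\rceil$, $\lambda=1$ and $r=h^2/(16K)$. Then $\nm{S_t}\le4r$ for $t\le\tau$. Since $(2i)!/(2^ii!)\le i^i$,
\begin{align*}
\frac{c_{2i}(4r)^{i-1}}{2^ii!}&\le\frac a{h^2}\,i\,4^{1-i}&&(1\le i\le K),\\
\frac{c_{2i+3}(4r)^i}{2^ii!}&\le\frac a{h^3}(2i+3)^34^{-i}&&(0\le i<K).
\end{align*}
For matrices of norm at most $4r$, the constant in \eqref{eq:move} is therefore at most $ah^{-2}K^24^{1-K}\le Cah^{-2}d^{-2}$. The sum in \eqref{eq:swap} is at most $Cah^{-3}$. Lemma \ref{lem:track} now gives
\[
|\E U_\tau-U_0|\le Ca(\Delta h^{-2}+\Gamma h^{-3}).
\]
For $\nm S\le4r$ we also have $|T_S\varphi-\varphi|\le2ah^{-2}\nm S\le a$. Thus $|U_\tau-\varphi(M_n)|\le c_0+a$ always. If $\nm{B_n}\le r$, then $\tau=n$. Comparing $U_n$ with $u(M_n,B_n,B_n)=T_{B_n}\varphi(M_n)$ then gives $|U_n-\varphi(M_n)|\le Cah^{-2}\nm{B_n}$. The theorem follows.
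\end{proof}

\subsection{Proof of Corollary \ref{cor:max}}

Let $[f]_j=\|\nabla^jf\|_1/j!$, the sum of the absolute Taylor coefficients of degree $j$ at a given point. Suppose that every component of a map $g$ satisfies $[g_a]_j\le b_j$. Substituting Taylor polynomials gives
\begin{equation}\label{eq:chain}
[f\circ g]_j\le\sum_{i=1}^j[f]_i\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}b_{j_1}\cdots b_{j_i}.
\end{equation}
The inner sum has $\binom{j-1}{i-1}\le j^{i-1}$ terms.

Let $\beta=L/\bar\delta$ and $F(x)=\beta^{-1}\log\sum_ke^{\beta x_k}$, so that $0\le F(x)-\max_kx_k\le\bar\delta$. For a probability vector $\pi$ depending on $x$,
\[
F(x+y)-F(x)=\beta^{-1}\log\Big(1+\sum_k\pi_k(e^{\beta y_k}-1)\Big).
\]
Taking absolute values of coefficients gives $\sum_{j\ge1}[F]_js^j\le-\beta^{-1}\log(2-e^{\beta s})$. With $s=1/(3\beta)$ we obtain $[F]_j\le\beta^{-1}(3\beta)^j$.

Form $g$ by convolving $\mathbf 1_{A^{3\bar\delta}}$ with one centered uniform density of half-width $\bar\delta$, and with $2K+1$ of half-width $\bar\delta/(2K+1)$. Then $g\in C^{2K+1}$ and $\mathbf 1_{A^{\bar\delta}}\le g\le\mathbf 1_{A^{5\bar\delta}}$. Put each derivative on a different density, starting with the widest. Since $2K+1\le7L$, this gives $|g^{(i)}|\le(7\beta)^i/L$ for $1\le i\le 2K+1$.

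By \eqref{eq:chain}, $\varphi=g\circ F$ satisfies $[\varphi]_j\le(24\beta)^j/L$. Also
\[
\mathbf 1_A(\max_kx_k)\le\varphi(x)\le\mathbf 1_{A^{6\bar\delta}}(\max_kx_k).
\]
Apply Theorem \ref{thm:analytic} with $a=1/L$ and $h=1/(24\beta)$. \qed

\section{Proof of Theorem \ref{thm:sqrt}}\label{app:coup}

In Appendix \ref{app:lind} we paid separately for each change of the majorant. If the majorant increases in the semidefinite order, its changes can be realized as the increments of a single martingale. We then pay only for its final size.

\subsection{An increasing majorant}

Let $\rho_+(B)=\min\{\nm S:S\succeq0,\ S\succeq B\}$. This function is monotone in $B$ and is at most $\gamma(B)$.

\begin{lemma}\label{lem:online}
Let $B_1\preceq B_2\preceq\cdots$ be symmetric matrices. There are matrices $0\preceq D_1\preceq D_2\preceq\cdots$, with $D_i$ a Borel function of $B_1,\dots,B_i$, such that
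\[
B_i\preceq D_i\qquad\text{and}\qquad\nm{D_i}\le CL^5\rho_+(B_i).
\]
\end{lemma}

\begin{proof}
Set $D_i=0$ while $\rho_+(B_i)=0$. As in Lemma \ref{lem:track}, divide the other times into phases according to the dyadic size of $\rho_+(B_i)$. We treat each phase separately and add to its outputs the last output of every earlier phase. By scaling, it suffices to obtain $\nm{D_i}\le CL^5$ when all inputs satisfy $B_i\preceq S$ for an unknown $S\succeq0$ with $\nm S\le1$.

\emph{Step 1: the procedure.} Let $\ell$ be the least positive integer with $2^\ell>144\ell^2d+1$, and put $\kappa=144\ell^2$. Then $\log_2(2d)\le\ell\le CL$. The variable $s$ ranges over $\{1,2,4,\dots,2^{\ell-1}\}$.

We maintain a matrix $X\succeq0$ and weights $w_j\ge1$, initially $X=0$ and $w_j=1$. Write $W=\operatorname{diag}(w)$ and $\tilde A=W^{1/2}AW^{1/2}$. On input $B$, repeat the following two operations as long as $\tilde B\not\preceq\tilde X+I$.
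\begin{itemize}
\item \emph{Addition.} Choose measurably a vector $u$ with $u'(\tilde X+I)u=1<u'\tilde Bu$. Let $u_s$ be its projection onto the eigenspaces of $\tilde X+I$ with eigenvalues in $[s,2s)$. Put $z_s=s^{-1/2}(\tilde X+sI)u_s$, and add $\sum_sz_sz_s'$ to $\tilde X$.
\item \emph{Resets.} For each $j$ with $X_{jj}>\kappa$, set row and column $j$ of $X$ to zero and double $w_j$.
\end{itemize}
When the loop ends, $B\preceq X+W^{-1}\preceq X+I$.

\emph{Step 2: counting the operations.} We use a resolvent potential in the spirit of \cite{BSS}:
\[
\Psi=\sum_ss\tr\big(\tilde S(\tilde X+sI)^{-1}\big)\ge0 .
\]
Initially $\Psi\le\ell d$. Suppose inductively that the spectrum of $\tilde X+I$ lies below $2^\ell$, so that $u=\sum_su_s$. We have
\[
\sum_ss\|u_s\|_2^2\le1,\qquad\|z_s\|_2^2\le9s\|u_s\|_2^2,\qquad z_s'(\tilde X+sI)^{-1}z_s\le3 .
\]
Thus an addition raises $\tr\tilde X$ by at most $9$. By the Sherman--Morrison formula, adding $z_sz_s'$ alone lowers the $s$th term of $\Psi$ by at least $u_s'\tilde Su_s/4$. The other summands can only lower it further. By Cauchy--Schwarz, $\Psi$ falls by at least $u'\tilde Su/(4\ell)\ge1/(4\ell)$.

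Consider a reset of coordinate $j$, with old weight $w_j$. It lowers $\tr\tilde X$ by at least $\kappa w_j$ and raises $\Omega=\sum_kw_k$ by $w_j$. For $A\succ0$, deleting coordinate $j$ gives $y_{-j}'(A_{-j})^{-1}y_{-j}\le y'A^{-1}y$. Hence the reset raises each term of $\Psi$ by at most $2w_jS_{jj}\le2w_j$.

After $a$ additions and any number of resets, we therefore have
\[
\frac a{4\ell}\le\ell d+2\ell(\Omega-d)\le2\ell\Omega,\qquad\kappa(\Omega-d)\le9a\le\frac{\kappa\Omega}2 .
\]
So $\Omega\le2d$, $a\le16\ell^2d$ and $\tr\tilde X\le144\ell^2d$. This closes the induction and shows that the loop ends. Each coordinate is reset at most $\ell$ times. If $Z$ ranges over the matrices added to $X$, it follows that
\[
\sum_ZZ_{jj}\le(\ell+1)(\kappa+9)\quad\text{for every }j .
\]

\emph{Step 3: monotonicity.} We use the Rademacher--Menshov decomposition. At any time $X=\sum_Z\Pi_ZZ\Pi_Z$, where $\Pi_Z$ projects onto the coordinates not reset since $Z$ was added.

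For each $Z$, list the other coordinates as $j_1,j_2,\dots$, in the order of their first reset after that addition. Call $\{j_{b2^i+1},\dots,j_{(b+1)2^i}\}$ a block once all its members have appeared. The current list is a disjoint union of at most $\ell$ blocks, and each coordinate lies in at most $\ell$ blocks. Let $\Pi_{\mathcal I}$ be the projection onto a block $\mathcal I$. By Cauchy--Schwarz,
\[
\Pi_ZZ\Pi_Z\preceq\widehat Z:=(\ell+1)\Big(Z+\sum_{\text{blocks }\mathcal I}\Pi_{\mathcal I}Z\Pi_{\mathcal I}\Big),\qquad\widehat Z_{jj}\le(\ell+1)^2Z_{jj}.
\]
Each $\widehat Z$ increases with time. Thus $D=I+\sum_Z\widehat Z$ is increasing, dominates the current input, and satisfies $\nm D\le C\ell^5$.
\end{proof}

\subsection{Continuous martingales}

For a continuous local martingale $U$ in $\R^d$ starting at zero, and $1\le s\le2$,
\begin{equation}\label{eq:bdg}
\E\sup_t\nm{U_t}^s\le CL^{s/2}\,\E\nm{\langle U\rangle_\infty}^{s/2}.
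\end{equation}
To see this, take $q=4L$. The scalar inequality $\E|U^j_\tau|^q\le(4q)^{q/2}\E\langle U^j\rangle_\tau^{q/2}$ of \cite{CK} gives $\E\nm{U_\tau}^q\le d(4q)^{q/2}\E\nm{\langle U\rangle_\tau}^{q/2}$ for bounded stopping times $\tau$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} says that such a domination of $X\ge0$ by a continuous increasing process $A$ implies $\E\sup X^\theta\le\frac{2-\theta}{1-\theta}\E A_\infty^\theta$ for $0<\theta<1$. Take $\theta=s/q$. Inequality \eqref{eq:bdg} also applies to discrete martingales with conditionally Gaussian increments, since these can be interpolated by Brownian motion.

Let $(M_t)_{t\in[0,n]}$ be continuous, with $Q_t=\langle M\rangle_t$. Fix $\epsilon>0$ and let $\tau_i=n\wedge\inf\{t:\tr Q_t\ge i\epsilon\}$. Apply Lemma \ref{lem:online} to $B_i=Q_{\tau_{i-1}}+\epsilon I-V$, and set $D_0=0$. Then $D_i$ is $\F_{\tau_{i-1}}$-measurable, and
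\[
A_i:=V+D_i-Q_{\tau_i}\succeq0,\qquad\nm{D_i}\le CL^5\big(\gamma(Q_n-V)+\epsilon\big).
\]

Fix $m$. We construct $Y_m,\dots,Y_0$ backwards, so that $Y_i$ has law $N(M_{\tau_i},A_i)$ given $\F_{\tau_i}$. A backward construction for deterministic quadratic variation appears in \cite{SS}. Let $N,N_1,\dots,N_m$ be independent standard Gaussian vectors, independent of $\F_n$, and set $Y_m=M_{\tau_m}+A_m^{1/2}N$.

Suppose $Y_i$ has been constructed. For $\theta\in\R^d$, the process $\exp(\sqrt{-1}\,\theta'M_t+\frac12\theta'Q_t\theta)$ is a bounded martingale up to time $\tau_i$. Computing characteristic functions shows that, given $\F_{\tau_{i-1}}$,
\[
Y_i\sim N\big(M_{\tau_{i-1}},\ A_{i-1}+(D_i-D_{i-1})\big).
\]
By Gaussian regression, using $N_i$, we can write $Y_i=Y_{i-1}+Z_i$. Here the two terms are independent given $\F_{\tau_{i-1}}$, with laws $N(M_{\tau_{i-1}},A_{i-1})$ and $N(0,D_i-D_{i-1})$. The construction ends with $Y_0\sim N(0,V)$.

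Let $\mathcal G_i=\sigma(\F_{\tau_i},Y_i,N_1,\dots,N_i)$. This is a filtration, since $Y_{i-1}$ is determined by $\F_{\tau_{i-1}}$, $Y_i$ and $N_i$. The vectors $N_1,\dots,N_{i-1}$ are independent of $(\F_n,Y_{i-1},Z_i)$. Hence $Z_i$ still has law $N(0,D_i-D_{i-1})$ given $\mathcal G_{i-1}$. It follows that
\[
\E[Y_m\mid Y_0]=Y_0,\qquad\E[Y_m\mid M_{\tau_m}]=M_{\tau_m}.
\]
Moreover, by \eqref{eq:bdg},
\begin{align*}
\mathcal R&:=\E\nm{Y_m-Y_0}^2+\E\nm{Y_m-M_{\tau_m}}^2\le CL\,\E\big[\nm{D_m}+\nm{A_m}\big]\\
&\le CL^6\big(\E\gamma(Q_n-V)+\epsilon\big)+CL\,\E\tr(Q_n-Q_{\tau_m}).
\end{align*}
Expand $\varphi(Y_m)$ about $Y_0$ and about $M_{\tau_m}$. Both linear terms have mean zero, so
\[
|\E\varphi(M_{\tau_m})-\E\varphi(H)|\le\tfrac12c_2\mathcal R .
\]
Also $\E\nm{M_{\tau_m}-Y_0}^2\le2\mathcal R$. As $m\to\infty$, we have $\E\tr(Q_n-Q_{\tau_m})=\E\|M_n-M_{\tau_m}\|_2^2\to0$. Let $m\to\infty$ and then $\epsilon\to0$. Since optimal couplings exist, this proves both assertions in the continuous case.

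\subsection{Discrete martingales}

We embed the martingale in a continuous one, as in \cite{HB,EMZ}. Assume $\Lambda_p<\infty$. Only the joint law of $\zeta_0=\Sigma_1$ and $\zeta_t=(\xi_t,\Sigma_{t+1})$, $1\le t\le n$, matters, where $\Sigma_{n+1}=0$. Take a Brownian motion independent of $\zeta_0$. Generate $\zeta_t$ from its conditional law given $\zeta_0,\dots,\zeta_{t-1}$, using the Brownian increment over $[t-1,t]$.

In the filtration generated by $\zeta_0$ and the Brownian motion, the conditional expectations of $M_n$ form a continuous martingale interpolating $(M_t)$. Call its quadratic variation $Q$. Then $R_t=Q_t-Q_{t-1}$ satisfies $\E_{t-1}R_t=\Sigma_t$. By the continuous case, the triangle inequality for $\gamma$ and \eqref{eq:gamma}, it suffices to prove
\begin{equation}\label{eq:fluct}
\E\nm{Q_n-V_n}\le CL^{3/2}\Lambda_p .
\end{equation}

Put $s=p/2$. On $[t-1,t]$ let $X=M-M_{t-1}$ and $X^*=\sup\nm X$. The local martingales $(X^j)^2-\langle X^j\rangle$ have quadratic variation at most $4(X^*)^2\nm{R_t}$. By \eqref{eq:bdg} and Cauchy--Schwarz,
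\[
\E\nm{R_t}^s\le2\E(X^*)^p+CL^{s/2}\big(\E(X^*)^p\ \E\nm{R_t}^s\big)^{1/2}.
\]
The left side is finite by the scalar Burkholder--Davis--Gundy inequality. Solving for it and using Doob's inequality gives $\E\nm{R_t}^s\le CL^s\E\nm{\xi_t}^p$.

On $\R^{d^2}$, the norm $\|\cdot\|=\|\cdot\|_q$ with $q=4L$ is within a factor $2$ of $\nm\cdot$. It satisfies the standard smoothness inequality
\[
\|x+y\|^2\le\|x\|^2+\langle\nabla\|x\|^2,y\rangle+q\|y\|^2 .
\]
This implies $\|x+y\|^s\le\|x\|^s+\langle\nabla\|x\|^s,y\rangle+6q^{s/2}\|y\|^s$, with the gradient taken to be zero at $x=0$. Indeed, use concavity of $t^{s/2}$ if $\|x\|\ge\sqrt q\|y\|$, and bound each term directly otherwise. Applying this to the martingale differences $R_t-\Sigma_t$ yields
\[
\E\nm{Q_n-V_n}^s\le CL^{s/2}\sum_t\E\nm{R_t}^s\le CL^{3s/2}\Lambda_p^s .
\]
This gives \eqref{eq:fluct}. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:low}

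The martingale walks down a binary tree, as in the classical examples where decoupling fails in $\ell_\infty$. The test function approximates the largest correlation of its argument with a path in the tree. A smooth maximum over all paths would have too large a Hessian. We instead build the maximum scale by scale, so that only polynomially many paths compete at each point. Throughout, $d$ is sufficiently large.

\subsection{A smooth maximum that ignores small entries}

Let $\nu=\lceil L\rceil+1$. For $b>0$ and a vector $z$ of any finite length, define $\sigma_b(z)$ by
\begin{equation}\label{eq:sigma}
\sum_a(z_a-\sigma_b(z))_+^\nu=b^\nu .
\end{equation}
Then $\max z-b\le\sigma_b(z)\le\max z$. By the implicit function theorem, $\sigma_b\in C^{\nu-1}\subset C^J$, and its gradient is a probability vector. Call the index $a$ \emph{active} if $z_a>\sigma_b(z)$.

\begin{lemma}\label{lem:sigma}
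Let $Q_0=C_0JL$, with $C_0$ a large universal constant. At any point with at most $d^3$ active indices, $[\sigma_b]_l\le(Q_0/b)^{l-1}$ for $1\le l\le J$.
\end{lemma}

\begin{proof}
By scaling, take $b=1$. The numbers $y_a=(z_a-\sigma_1)_+\le1$ satisfy $\sum_ay_a^{\nu-1}\ge1$. H\"older's inequality gives $\sum_ay_a^{\nu-i}\le d^{3i/\nu}\le e^{3i}$ for $i\le J$.

We use induction on $l$, the case $l=1$ being known. For $l\ge2$, take the Taylor terms of degree $l$ in \eqref{eq:sigma}. The degree $l$ part of $\sigma_1$ appears with coefficient $-\nu\sum_ay_a^{\nu-1}$. All other terms involve only lower degrees, for which $[z_a-\sigma_1]_j\le2Q_0^{j-1}$. As in \eqref{eq:chain},
\[
\nu[\sigma_1]_l\le\sum_{i=2}^l(2e^3\nu)^iJ^{i-1}Q_0^{l-i}\le\nu Q_0^{l-1}.\qedhere
\]
\end{proof}

\subsection{The tree and the martingale}

Let $q$ be the largest power of two with $q^2\le d$. Put
\[
\epsilon=\frac1{60L},\qquad R=\frac{\epsilon\sqrt q}8,\qquad\mathcal C=[-R,R]^d .
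\]
Let $r$ be the largest power of two with $64rL\le R^2$, and write $k=rq=2^m$. Then $c\sqrt d/L^3\le r\le q$, $k\le q^2$ and $m+1\le2L$.

Identify the first $q^2$ coordinates with the affine plane $\mathbb F_q^2$. Let $I_1,\dots,I_k$ be the lines in $r$ parallel classes. Each point lies on exactly $r$ of these lines, and two distinct points share at most one.

The nodes of the tree are the words $v\in\{\pm1\}^t$, $0\le t\le k$. Write $v+l$ for the set of descendants $l$ levels below $v$. For $|v|<k$, let $e_v\in\R^d$ have random signs on $I_{|v|+1}$ and zeros elsewhere. All these signs are independent and uniform. For $w\in v+l$, define the linear form
\[
\ell_{vw}(x)=\frac1q\sum_{t=|v|+1}^{|w|}w_t\langle e_{w_1\cdots w_{t-1}},x\rangle ,
\]
which has $\|\ell_{vw}\|_1\le l$. Let $U_v^l=\max\{\ell_{vw}:w\in v+i,\ 0\le i\le l\}\ge0$.

\begin{lemma}\label{lem:signs}
With probability at least $1-5e^{-d/2}$, the following hold for all $v$ and all $l\ge1$ for which they are defined.
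\begin{enumerate}
\item[(i)] $\|\ell_{vw}\|_1\le3\sqrt{ql}$ for every $w\in v+l$.
\item[(ii)] For every $x\in\mathcal C$, fewer than $d^2$ nodes $w\in v+l$ have $U_w^l(x)>2\epsilon l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $x$ and $w\in v+l$, the value $\ell_{vw}(x)$ is a Rademacher sum of variance at most $l\nm x^2/q$. For a sign vector $x$, it exceeds $3\sqrt{ql}$ with probability at most $e^{-9q^2/2}$. A union bound over $2^{q^2}$ vectors and $4^{k+1}$ pairs of nodes shows that (i) fails with probability at most $4e^{-2q^2}\le4e^{-d/2}$.

For $x\in\mathcal C$ the variance is at most $\epsilon^2l/64$, so
\[
\P(U_w^l(x)>\epsilon l)\le2^{l+1}e^{-32l}\le e^{-30l}.
\]
For distinct $w\in v+l$, these events involve disjoint subtrees and are independent. At least $d^2$ of them occur with probability at most $(2^le^{-30l})^{d^2}\le e^{-d^2}$. Take a union bound over $v$, over $l$, and over an $\epsilon$-net of $\mathcal C$ in $\nm\cdot$ with at most $d^d$ points. Since $U_w^l$ is $l$-Lipschitz, (ii) fails with probability at most $e^{-d}$.
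\end{proof}

Let $g_1,\dots,g_k$ be independent standard normal variables, independent of the signs, and let $v_t=(\operatorname{sgn}g_1,\dots,\operatorname{sgn}g_t)$. For fixed signs, consider the martingale with increments $g_te_{v_{t-1}}$. Append a last step that puts independent $N(0,r)$ variables in the remaining $d-q^2$ coordinates. Call the terminal value $M$, and take $V=rI$.

The incidence properties of the lines give $\nm{V_n-V}\le1$ on every path. Each coordinate of $M$ has law $N(0,r)$. Splitting every step into many independent Gaussian pieces makes $\Gamma$ arbitrarily small without changing $(M,V_n)$. Using Brownian increments instead gives a continuous martingale.

\subsection{The test function}

For $|v|+2^j\le k$, define $F_v^0=\sigma_\epsilon\big((\ell_{vw})_{w\in v+1}\big)$ and, for $j\ge1$,
\begin{equation}\label{eq:rec}
F_v^j=\sigma_{\epsilon2^j}\Big(F_v^{j-1},\ \big(\ell_{vw}+F_w^{j-1}-(3j+4)\epsilon2^{j-1}\big)_{w\in v+2^{j-1}}\Big).
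\end{equation}
The identity $\ell_{vw}+\ell_{ww'}=\ell_{vw'}$ and induction give
\begin{equation}\label{eq:sand}
\max_{w\in v+2^j}\ell_{vw}-3(j+1)\epsilon2^j\le F_v^j\le U_v^{2^j}.
\end{equation}
For the lower bound, the three losses are $3j\epsilon2^{j-1}$, $(3j+4)\epsilon2^{j-1}$ and $\epsilon2^j$.

Suppose for the rest of this subsection that the signs satisfy Lemma \ref{lem:signs}. If $w$ is active in \eqref{eq:rec}, then by \eqref{eq:sand}
\[
\ell_{vw}+F_w^{j-1}-(3j+4)\epsilon2^{j-1}>F_v^{j-1}-\epsilon2^j\ge\ell_{vw}-(3j+2)\epsilon2^{j-1}.
\]
Hence $U_w^{2^{j-1}}\ge F_w^{j-1}>\epsilon2^j$. By (ii), at most $d^2$ indices are active at any point of $\mathcal C$, so Lemma \ref{lem:sigma} applies there.

The gradients of $F_v^j$ and of all the arguments in \eqref{eq:rec} are convex combinations of the $\nabla\ell_{vw}$ with $|w|-|v|\le2^j$. By (i), their $\ell_1$ norms are at most $a_j=\min(2^j,3\sqrt{q2^j})$. Put
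\[
\mu_j=a_j^2/2^j=\min(2^j,9q)\le a_j,\qquad Q=4LJQ_0/\epsilon=240C_0J^2L^3 .
\]
We claim that on $\mathcal C$,
\begin{equation}\label{eq:der}
[F_v^j]_l\le\frac{j+1}{2L}\,\mu_jQ^{l-1}\qquad(2\le l\le J).
\end{equation}
By induction, each argument of $\sigma$ at level $j$ has $[\,\cdot\,]_l\le\frac j{2L}\mu_jQ^{l-1}$ for $l\ge2$. This is trivial for $j=0$. In particular $[\,\cdot\,]_l\le a_jQ^{l-1}$ for all $1\le l\le J$. In \eqref{eq:chain}, the term $i=1$ contributes at most $\frac j{2L}\mu_jQ^{l-1}$. Since $a_j\le2^j$, the other terms contribute at most
\[
\sum_{i=2}^l\Big(\frac{JQ_0}{\epsilon2^j}\Big)^{i-1}a_j^iQ^{l-i}\le\mu_jQ^{l-1}\sum_{i\ge2}(4L)^{1-i}\le\frac{\mu_jQ^{l-1}}{2L}.
\]
This proves \eqref{eq:der}.

Let $F=F_\emptyset^m$ and $f=F/q$. As $3(m+1)\epsilon\le1/10$, inequality \eqref{eq:sand} gives, for any choice of signs,
\begin{equation}\label{eq:top}
\max_{|w|=k}\ell_{\emptyset w}-k/10\le F\le U_\emptyset^k .
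\end{equation}
For the signs under consideration, it follows that on $\mathcal C$
\[
|f|\le3\sqrt rR+r\le R^2,\qquad[f]_1\le3\sqrt r\le R,\qquad[f]_l\le9Q^{l-1}\quad(2\le l\le J).
\]

Finally we cut off outside $\mathcal C$. By convolving an indicator with uniform densities, choose $\chi:\R\to[0,1]$ in $C^J$ that equals $1$ on $(-\infty,1/2]$, vanishes on $[2/3,\infty)$, and has $[\chi]_i\le(CJ)^i$. Set
\[
\omega(x)=\chi\big(\sigma_{R/4}(x,-x)/R\big),\qquad\varphi=\omega f .
\]
Then $\omega=1$ for $\nm x\le R/2$ and $\omega=0$ for $\nm x\ge11R/12$. Lemma \ref{lem:sigma} and \eqref{eq:chain} give $[\omega]_l\le\theta^l$, with $\theta=CQ_0/R$. For large $d$ we have $\theta\le1$ and $(R\theta)^2\le Q$. By the product rule, for $2\le l\le J$,
\[
[\varphi]_l\le R^2\theta^l+R\theta^{l-1}+9\sum_{i=2}^lQ^{i-1}\le20Q^{l-1}.
\]
These are the required bounds on $c_l$.

\subsection{The two expectations}

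We first average over the signs as well. For fixed $x\in\mathcal C$, the variable $U_\emptyset^k(x)$ is a maximum of fewer than $2^{k+1}$ Rademacher sums, each of variance at most $\epsilon^2k/64$. Its mean is thus at most $\epsilon k$. By \eqref{eq:top},
\[
\E[\omega(H)F(H)]\le\epsilon k\le k/60 .
\]

Let $\ell^*=\ell_{\emptyset v_k}(M)$. Given $g$, the vectors $e_{v_0},\dots,e_{v_{k-1}}$ are independent and centered, with squared length $q$. Therefore
\[
\E\ell^*=\sum_t\E|g_t|=k\sqrt{2/\pi}.
\]
Next, $|\ell^*|\le k\nm M$, $\E\nm M^2\le dr$ and $\P(\nm M>R/2)\le2de^{-8L}$. Cauchy--Schwarz gives $\E[(1-\omega(M))|\ell^*|]=o(k)$. By \eqref{eq:top},
\[
\E[\omega(M)F(M)]\ge\big(\sqrt{2/\pi}-\tfrac1{10}-o(1)\big)k .
\]

For every choice of signs we have $|\omega F|\le(R+1)k$. The choices that violate Lemma \ref{lem:signs} thus contribute $o(k)$ to both expectations. Consequently, some choice of signs satisfies the lemma and has
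\[
\E\varphi(M)-\E\varphi(H)\ge\frac k{2q}=\frac r2\ge\frac{c\sqrt d}{L^3}.
\]
This completes the proof. \qed

\end{document}
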